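\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{chngcntr}
\counterwithin{section}{part}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{dfn*}{Definition}
\newtheorem*{qst*}{Question}
\newtheorem*{thmA}{Theorem A}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
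\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[An $\ell_2$-saturated $d_2$-HI space of type 2]{An $\ell_2$-saturated $d_2$-hereditarily indecomposable space of type 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a non-Hilbertian Banach space which is saturated with uniformly complemented copies of $\ell_2$ and contains no direct sum of two non-Hilbertian subspaces. This answers a question of W. Cuellar Carrera, N. de Rancourt and V. Ferenczi. A reflexive example was announced by S. A. Argyros, A. Manoussakis and P. Motakis, who studied two James tree spaces as models for it. Our space has the announced properties and is moreover a weak Hilbert space of type 2. Every operator on a non-Hilbertian subspace of it is a multiple of the inclusion plus a $d_2$-strictly singular operator.
\end{abstract}

\maketitle
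\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The aim of this paper is to construct a Banach space $\X$ whose subspaces are of two sharply different kinds. The Hilbertian ones occur everywhere and are all complemented. The others behave like the subspaces of a hereditarily indecomposable (HI) space of W. T. Gowers and B. Maurey \cite{GM}: no two of them form a direct sum. The relevant notion comes from the local dichotomies of W. Cuellar Carrera, N. de Rancourt and V. Ferenczi.

\begin{dfn*}[\cite{CRF}]
A non-Hilbertian Banach space is \emph{$d_2$-HI} if no two of its non-Hilbertian subspaces form a topological direct sum.
\end{dfn*}

They proved that every non-Hilbertian space has a non-Hilbertian subspace which is $d_2$-HI or has an unconditional finite dimensional decomposition. Their examples of $d_2$-HI spaces all contain HI subspaces, and they asked the following.

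\begin{qst*}[\cite{CRF}]
Can a $d_2$-HI space be $\ell_2$-saturated?
\end{qst*}

The closest earlier work is that of S. A. Argyros, A. Manoussakis and P. Motakis \cite{AMM}. They defined two variants $JT_{2,p}$ and $JT_G$ of the James tree space and proved that each subspace either is Hilbertian and complemented or contains $\ell_p$, respectively $c_0$. These spaces are neither $\ell_2$-saturated nor $d_2$-HI. They are presented in \cite{AMM} as models for a reflexive, $\ell_2$-saturated, $d_2$-HI space $\mathcal X_{eh}$ with all Hilbertian subspaces complemented. The construction of $\mathcal X_{eh}$ is deferred there to a second paper, which to our knowledge has not appeared.

We prove that such a space exists, with stronger properties than those announced. Call an operator \emph{$d_2$-strictly singular} if it is not an isomorphism on any non-Hilbertian subspace.

\begin{thmA}
There exist a real Banach space $\X$ with a Schauder basis and a constant $C$ with the following properties.
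\begin{enumerate}
\item $\X$ is a non-Hilbertian weak Hilbert space of type 2. In particular it is superreflexive.
\item Every infinite dimensional subspace of $\X$ has a subspace $C$-isomorphic to $\ell_2$.
\item Every subspace $Y$ isomorphic to $\ell_2$ is the range of a projection on $\X$ of norm at most $C\,d(Y,\ell_2)$.
\item Any two non-Hilbertian subspaces $Y,Z$ satisfy $\dist(S_Y,S_Z)=0$.
\item For every non-Hilbertian subspace $Y$ and every operator $T:Y\to\X$ there is a unique $\lambda\in\R$ such that $T-\lambda I$ is $d_2$-strictly singular.
\end{enumerate}
\end{thmA}

By Kwapie\'n's theorem \cite{K}, a space of type 2 and cotype 2 is Hilbertian. So in (1) the weak Hilbert property cannot be strengthened to cotype 2. The further properties announced in \cite{AMM}, on tree sequences, unconditional sequences and decompositions, also hold in $\X$ (Proposition \ref{tree} and Corollary \ref{last}). Non-Hilbertian $\ell_2$-saturated weak Hilbert spaces were constructed earlier in \cite{E,ACK}. They have unconditional bases and hence are not $d_2$-HI.

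Let us describe the norm. It is not built on $JT_G$, and it does not use the attractors method proposed in \cite{AMM}. To each edge $\gamma$ of an infinitely branching tree we attach a functional $\phi_\gamma$. The square of the norm is a supremum of positive combinations of the numbers $x(k)^2$ and $\phi_\gamma(x)^2$. The coefficients are generated from single coordinates and from chains of edges by operations of mixed Tsirelson type, with pointwise maxima in place of sums. Of the edges leaving a given node only one is counted at a time, and this is the source of the conditional structure. Each $\phi_\gamma$ is dominated by a small multiple of a seminorm of the same kind. This allows us to absorb the edges at which several chains separate, and leads to type 2.

Every branch $\sigma$ defines an operator $P_\sigma:\X\to\ell_2$. A subspace is Hilbertian exactly when finitely many of these operators together are an isomorphism on a finite codimensional part of it. The idea of such a criterion, and the study of the limits of $\norm{P_\sigma y}$, are taken from \cite{AMM}, as is the use of a lemma in the style of I. Amemiya and T. Ito \cite{AI}. Our operations are variants of the modified mixed Tsirelson operations of \cite{ADKM}, which were used for weak Hilbert spaces in \cite{ABR}, and the averaging argument of Section \ref{secav} follows those papers. Rapidly increasing sequences and coding go back to \cite{S,MR,GM}, and infinite coded sequences to \cite{G}.

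The paper has two parts. In the first we define $\X$ and study its local structure. The second deals with its subspaces and operators.

\part{The space $\X$}

This part consists of four sections. The first two contain the combinatorial preliminaries and the definition of the norm. In the third we prove a substitution lemma and deduce $\ell_2$-estimates for block sequences. In the fourth the same lemma yields type 2 and the weak Hilbert property.

\section{The Schreier families and averages}

In this section we fix notation and recall a form of the repeated averages of \cite{AMT}.

\begin{notation}
Scalars are real. Subspaces are closed and, unless stated otherwise, infinite dimensional. An operator is an isomorphism on $Z$ if it is bounded below on $Z$. We put $\min\emptyset=\infty$, and $Ex$ denotes the restriction of a vector $x$ to $E\subset\N$.
\end{notation}

Let $\cS_0$ consist of the subsets of $\N$ with at most one element, and let
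\[
\cS_{n+1}=\{F_1\cup\dots\cup F_N: F_r\in\cS_n\text{ and }N\le\min F_r\text{ for all }r\}.
\]
These families are hereditary and increase with $n$. By induction on $n$, if $F_1<\dots<F_k$ belong to $\cS_m$ and $\{\min F_i:i\le k\}\in\cS_n$, then $\bigcup F_i\in\cS_{m+n}$.

\begin{definition}
Let $E_1<E_2<\cdots$ be finite intervals, $n\ge1$ and $\e>0$. A finitely supported probability vector $(a_i)$ is an \emph{$(n,\e)$-average} for $(E_i)$ if $\{\min E_i:a_i>0\}\in\cS_n$, and $\sum_{i\in G}a_i\le\e$ whenever $\{\max E_i:i\in G\}\in\cS_{n-1}$.
\end{definition}

\begin{lemma}
Every infinite sequence of successive finite intervals has an $(n,\e)$-average.
\end{lemma}

\begin{proof}
Fix $N\ge2/\e$ and discard the intervals that begin before $N$. For $n=1$ take the uniform distribution on $N$ indices. To pass from $n$ to $n+1$, choose successive $(n,\e_r)$-averages $a^1,\dots,a^N$ with $\e_1=1$ and $\e_{r+1}=1/(Np_r)$, where $p_r$ is the largest integer in the intervals used by $a^r$. Let $a$ be their mean. Suppose that $G\subset\supp a$ and $\{\max E_i:i\in G\}\in\cS_n$, and let $r$ be least with $G\cap\supp a^r\ne\emptyset$. Then this set of maxima is a union of at most $p_r$ members of $\cS_{n-1}$. Hence $a^s(G)\le1/N$ for $s>r$, and $a(G)\le2/N$.
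\end{proof}

\section{The definition of the norm of $\X$}

In this section we define first a set of coefficients and then the functionals to which they are applied.

\begin{notation}
Fix a tree order on $\N$ with root $1$, compatible with the usual order, in which every node has infinitely many immediate successors. An \emph{edge} is an interval $[c,t]$ of $\N$, in the usual order, such that $t$ is an immediate successor of $c$. Let $\cE_c$ be the set of edges with left endpoint $c$, and let $\Gamma$ consist of all edges and all singletons of $\N$. The edges of a branch $\sigma$ are those with both endpoints in $\sigma$. A \emph{chain} is a finite set of edges of one branch.

We use the parameters
\[
\delta=10^{-6},\qquad q_c=2^{c+1},\qquad\theta_c=2^{-q_c},\qquad n_0=1,\qquad n_c=3q_cn_{c-1}\quad(c\ge1).
\]
Thus $\theta_1=1/16$ and $\theta_{c+1}=\theta_c^2$. Let $\W$ be the set of finite words in the alphabet $\N$, including the empty word. For $w=c_1\dots c_k$ put $\theta_w=\prod\theta_{c_i}$ and $\omega(w)=(1+k)^{-2}$. Then $\sum_w\theta_w\le2$, and for every word $w''$,
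\begin{equation}\label{conv}
\sum_{ww'=w''}\omega(w)\omega(w')\le\frac{4\pi^2}3\,\omega(w'')\le14\,\omega(w'').
\end{equation}
\end{notation}

\subsection{The set $K$}
A \emph{form} is a finitely supported function $f:\W\times\Gamma\to[0,\infty)$. We write $\min f$ for the least value of $\min\gamma$ over $(w,\gamma)\in\supp f$, and we say that $f$ \emph{lives in} $E\subset\N$ if all these $\gamma$ are contained in $E$. A \emph{restriction} of $f$ is its product with an indicator function. The form $f$ is \emph{simple} if for all $w$ and $c$ at most one $\gamma\in\cE_c$ has $f(w,\gamma)>0$. The form $S_wf$ is defined by $S_wf(ww',\gamma)=f(w',\gamma)$ and is zero on words not beginning with $w$.

For $v:\Gamma\to[0,\infty)$ put
\[
\pair fv_w=\sum_c\Big(f(w,\{c\})v(\{c\})+\max_{\gamma\in\cE_c}f(w,\gamma)v(\gamma)\Big),\qquad
\pair fv=\sum_w\omega(w)\pair fv_w.
\]
This pairing is monotone, positively homogeneous and subadditive in each variable. It equals the maximum of $\pair gv$ over the simple restrictions $g$ of $f$. Also $\frac14\pair fv\le\pair{S_cf}v\le\pair fv$ for $c\in\N$.

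For a set $L$ of forms containing $0$ let
\[
\cJ L=\{f_1\vee\dots\vee f_N:f_r\in L\text{ and }N\le\min f_r\text{ for all }r\}.
\]
Note that $L\subset\cJ L$, and that $\cJ$ commutes with positive scalars and with each $S_w$. Let $\cG$ consist of the indicators of the sets $\{\emptyset\}\times s$, where $s$ is a chain, possibly empty, or consists of one singleton.

\begin{definition}
$K$ is the smallest set of forms that contains $\cG$, the set $\frac12\cJ K$, and all the sets
\[
K_c=\{\theta_cS_cf:f\in\cJ^{n_c}K,\ \min f>c\},\qquad c\in\N.
\]
A \emph{standard family} is the set of all maxima of $N$ members of $\cJ^nK$, for fixed $N\ge1$ and $n\ge0$.
\end{definition}

\begin{lemma}\label{structure}
Let $L$ be a set of forms containing $0$.
\begin{enumerate}[label=(\alph*)]
\item If $F\in\cS_n$ and $f_k\in L$, $\min f_k\ge k$ for $k\in F$, then $\bigvee_{k\in F}f_k\in\cJ^nL$.
\item Every $f\in\cJ^nL$ is a finite maximum of \emph{components} $f_\alpha\in L$ with two properties. For each $p\ge1$, at most $p^n$ of them have $\min f_\alpha\le p$. If one integer $k_\alpha\ge\min f_\alpha$ is chosen for each $\alpha$ in a set $A$ of indices, then $\{k_\alpha:\alpha\in A\}\in\cS_n$.
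\item A standard family is closed under restrictions, and its members satisfy $f(w,\gamma)\le\theta_w$.
\item Every member of a standard family can be written as $\bigvee_\alpha a_\alpha S_{w_\alpha}g_\alpha$, with $a_\alpha>0$ and $g_\alpha\in\cG$, so that $\bigvee_\alpha a_\alpha S_{w_\alpha}h_\alpha$ lies in the same family whenever $h_\alpha\in K$ and $\min h_\alpha\ge\min g_\alpha$.
\item $\frac12\cJ K_d\subset K_d$. The restriction $f^d$ of $f\in\cJ^nK$ to the words beginning with $d$ belongs to $\theta_dS_d\cJ^{n+n_d}K$.
\item If $f\in\cJ^nK$ and $q\ge0$, then $f\le g\vee2^{-q}h$ for some $g\in\cJ^{n+q}(\cG\cup\bigcup_dK_d)$ and $h\in\cJ^{n+q}K$ supported in $\supp f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (a) and (b) follow by induction on $n$. For the count in (b), a maximum of $N$ forms in the definition of $\cJ$ can begin at or before $p$ only if $N\le p$. Items (c) and (d) follow by induction on the construction of $f$, since the only conditions in the operations are lower bounds on the minima of the forms.

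The first part of (e) holds because $\frac12\cJ\cJ^mK=\cJ^m(\frac12\cJ K)\subset\cJ^mK$. By induction it gives $f^d\in K_d$ for $f\in K$, and the second part follows. In (f) it suffices to treat $n=0$. For $q=0$ take $g=0$ and $h=f$. For $q>0$, either $f\in\cG\cup\bigcup K_d$ and we take $g=f$, $h=0$, or $f=\frac12\bigvee f_r$ and we apply the case $q-1$ to each $f_r$.
\end{proof}

For a set $L$ of forms put $N_L(v)=\sup_{f\in L}\pair fv$. We abbreviate $N_n=N_{\cJ^nK}$ and $u_c=N_{K_c}$, so that
\[
N_K=N_0\le N_n\le2^nN_0,\qquad u_c\le\theta_cN_{n_c}.
\]
Let $\mu(v)=\sum_c\big(v(\{c\})+\sup_{\cE_c}v\big)$. By (c), for every standard family $L$,
\begin{equation}\label{mu}
N_L(v)\le2\mu(v),\qquad u_c(v)\le2\theta_c\mu(v).
\end{equation}

\subsection{The functionals and the norm}
Fix $c$. There are countably many pairs $(f,\lambda)$ with $f\in K_c$ simple and $\lambda$ a rational vector in the Euclidean unit ball of $\R^{\supp f}$. Assign such a pair $(f_\gamma,\lambda_\gamma)$ to each $\gamma=[c,t]\in\cE_c$, so that $f_\gamma$ lives in $(c,t)$ and every pair is used infinitely often. Edges that are not needed for this receive the zero pair.

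We define functionals on $c_{00}$ by recursion on $\max\gamma$. Put $\phi_{\{k\}}(x)=x(k)$, and for an edge $\gamma$ put
\[
\phi_\gamma(x)=\sqrt\delta\;\lambda_\gamma\cdot A_{f_\gamma}x,\quad\text{where}\quad
A_fx=\Big(\sqrt{\omega(w)f(w,\gamma')}\,\phi_{\gamma'}(x)\Big)_{(w,\gamma')\in\supp f}.
\]
Then $\phi_{[c,t]}$ is supported in $(c,t)$. Write
\[
\hat x(\gamma)=\phi_\gamma(x)^2,\qquad|x|_f=\pair f{\hat x}^{1/2}.
\]
If $f$ is simple, $|x|_f$ is the Euclidean norm of $A_fx$. So $|\cdot|_f$ is a seminorm for every $f$.

\begin{definition}
The space $\X$ is the completion of $c_{00}$ under $\norm x=\sup_{f\in K}|x|_f$. We also use the equivalent norms $\norm x_{(n)}=N_n(\hat x)^{1/2}$.
\end{definition}

Let us check that the norm is finite. Call $v:\Gamma\to[0,\infty)$ \emph{dominated} if $\sum_kv(\{k\})<\infty$ and $v(\gamma)\le\delta\pair{f_\gamma}v$ for every edge $\gamma$. Each $\hat x$, $x\in c_{00}$, is dominated. A dominated $v$ satisfies
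\begin{equation}\label{dom}
\sup_{\cE_c}v\le\delta u_c(v),\qquad\mu(v)\le2\sum_kv(\{k\}).
\end{equation}
The first inequality is clear. The restriction $v'$ of $v$ to $\{\gamma\subset[1,m]\}$ is dominated and finitely supported, so \eqref{mu} gives $\mu(v')\le\sum_kv(\{k\})+\delta\mu(v')$. Letting $m\to\infty$ gives the second. In particular
\begin{equation}\label{l2}
\norm x_\infty\le\norm x\le2\norm x_{\ell_2},\qquad u_c(\hat e_k)\le4\theta_c.
\end{equation}

The functionals and seminorms above extend to $\X$ by continuity. For a branch $\sigma$ let $P_\sigma x$ be the sequence of the $\phi_\gamma(x)$ over the edges $\gamma$ of $\sigma$. Since $\cG\subset K$, this defines an operator $P_\sigma:\X\to\ell_2$ of norm at most one. For a finite set $B$ of branches, $P_B=(P_\sigma)_{\sigma\in B}$ takes values in the Hilbert sum of these spaces.

\section{Upper and lower $\ell_2$-estimates}

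In this section we prove the following.

\begin{proposition}\label{blocks}
The sequence $(e_k)$ is a Schauder basis of $\X$. Let $x_1,\dots,x_k$ be supported in finite intervals $E_1<\dots<E_k$ and let $x=\sum x_i$.
\begin{enumerate}[label=(\roman*)]
\item $\norm x_{(n)}^2\le2\sum\norm{x_i}_{(n)}^2$ for every $n\ge0$.
\item If $c<\min E_1$ and $\{\min E_i:i\le k\}\in\cS_{n_c}$, there is a simple $f\in K_c$ living in $\bigcup E_i$ with $|x|_f^2\ge\frac{\theta_c}9\sum\norm{x_i}^2$.
\end{enumerate}
\end{proposition}

We begin with the substitution lemma. An edge $[c,t]$ \emph{crosses} $m$ if $c\le m<t$. We write $f^{(2)}(w,c)$ for the second largest value, counted with multiplicity, of $f(w,\cdot)$ on $\cE_c$.

\begin{lemma}\label{subst}
Let $f$ belong to a standard family $L$. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $\zeta(w,c)$ is the largest value of $f(w,\gamma)$ over the $\gamma\in\cE_c$ crossing a fixed $m$ (zero if there are none), or
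\item $\zeta=f^{(2)}$.
\end{enumerate}
Then $\sum_{w,c}\omega(w)\zeta(w,c)u_c(v)\le14N_L(v)$ for every $v\ge0$.
\end{lemma}

\begin{proof}
Write $f=\bigvee a_\alpha S_{w_\alpha}g_\alpha$ as in Lemma \ref{structure}(d). We first find an injection $(w,c)\mapsto\alpha$ on $\supp\zeta$ such that
\begin{equation}\label{inj}
w_\alpha=w,\qquad a_\alpha\ge\zeta(w,c),\qquad\min g_\alpha\le c.
\end{equation}
In case (i), take an edge attaining $\zeta(w,c)$ and an index $\alpha$ attaining the value of $f$ there. A chain has at most one edge crossing $m$, so $\alpha$ determines $(w,c)$.

In case (ii), fix a branch $\sigma_\alpha$ through each chain $g_\alpha$. For $(w,c)\in\supp\zeta$ there are two indices $\alpha,\alpha'$ satisfying \eqref{inj} whose chains contain different edges of $\cE_c$. Join them by a link labelled $(w,c)$. The branches $\sigma_\alpha,\sigma_{\alpha'}$ separate exactly at $c$. We claim that the resulting multigraph has no cycle. The labels on a cycle would have the same $w$, hence distinct $c$. Take the link $\alpha\alpha'$ with the least $c$, and the edge $\gamma\in\cE_c$ of $\sigma_\alpha$. Along each of the other links the branches separate after $c$, so if one of them has $\gamma$ as an edge, so does the other. Going round the cycle we find that $\gamma$ is an edge of $\sigma_{\alpha'}$, which is false. So the graph is a forest. Root its components and send each link to its endpoint farther from the root. This is the required injection.

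Now let $h_c\in K_c$ be arbitrary. Replace $g_\alpha$ by $h_c$ if $\alpha$ is the image of $(w,c)$, and by $0$ otherwise. We obtain $F\in L$ with $F\ge\zeta(w,c)S_wh_c$ for all $w,c$. Since $\pair{h_c}v_{w'}$ vanishes unless $w'$ begins with $c$, inequality \eqref{conv} gives
\[
\sum_{w,c}\omega(w)\zeta(w,c)\pair{h_c}v\le\sum_{w,w'}\omega(w)\omega(w')\pair Fv_{ww'}\le14\pair Fv.\qedhere
\]
\end{proof}

\begin{lemma}\label{restr}
Let $E$ be an interval, finite or not, and let $v$ be dominated and vanish on all $\gamma$ disjoint from $E$. For every standard family $L$,
\[
N_L(v)\le2\sup\{\pair fv:f\in L\text{ lives in }E\}.
\]
\end{lemma}

\begin{proof}
A $\gamma$ which meets $E$ without being contained in it is an edge crossing $\min E-1$ or $\max E$. By \eqref{dom} and Lemma \ref{subst}(i), for $f\in L$ these edges contribute at most $28\delta N_L(v)$ to $\pair fv$. This term can be absorbed, as $N_L(v)<\infty$.
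\end{proof}

Let $x$ be supported in a finite interval $E$. Put $\tilde x(\gamma)=\hat x(\gamma)$ for singletons and for edges contained in $E$. For the other edges put recursively $\tilde x(\gamma)=\delta\pair{f_\gamma}{\tilde x}$.

\begin{lemma}\label{env}
For every standard family $L$,
\[
N_L(\tilde x)\le2\sup\{|x|_f^2:f\in L\text{ lives in }E\}.
\]
If $x_i$ are supported in successive finite intervals $E_i$ and $z=\sum b_ix_i$ is a finite sum, then $\hat z\le\sum b_i^2\tilde x_i$.
\end{lemma}

\begin{proof}
The function $\tilde x$ is dominated and, by induction, vanishes on all $\gamma$ disjoint from $E$. So Lemma \ref{restr} gives the first assertion. The second is clear on singletons and on edges contained in some $E_i$. For any other edge, induction on $\max\gamma$ gives
\[
\hat z(\gamma)\le\delta\pair{f_\gamma}{\hat z}\le\sum b_i^2\,\delta\pair{f_\gamma}{\tilde x_i}=\sum b_i^2\tilde x_i(\gamma).\qedhere
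\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{blocks}]
If $f$ lives in $E$, then $|Ez|_f=|z|_f$. Hence Lemma \ref{restr} gives $\norm{Ez}\le\sqrt2\norm z$ for all intervals $E$, and $(e_k)$ is a basis. Item (i) follows from Lemma \ref{env}. For (ii), use Lemma \ref{restr} to choose simple $f_i\in K$ living in $E_i$ with $|x_i|_{f_i}^2\ge\frac49\norm{x_i}^2$. By Lemma \ref{structure}(a), the form $f=\theta_cS_c\bigvee f_i$ belongs to $K_c$, and it has the required properties.
\end{proof}

\section{Type 2 and the weak Hilbert property}

Recall that a space is \emph{weak Hilbert} if there are $\kappa,C>0$ such that every finite dimensional subspace $E$ has a subspace of dimension at least $\kappa\dim E$ which is $C$-Euclidean and $C$-complemented in the whole space. Such spaces are superreflexive, by a theorem of W. B. Johnson (see \cite[Chapter 14]{P}).

\begin{theorem}\label{local}
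The space $\X$ has type 2 and is a weak Hilbert space.
\end{theorem}

We need one more estimate.

\begin{lemma}\label{log}
If $L$ is the family of maxima of $2^j$ members of $K$, then $N_L\le(2+8j)N_K$.
\end{lemma}

\begin{proof}
The restriction of $f\in L$ to $\{\min\gamma\ge2^j\}$ lies in $\cJ K\subset2K$. For $0\le i<j$ let $v_i$ be the restriction of $v$ to $\{2^i\le\min\gamma<2^{i+1}\}$. Since $[2^i,2^{i+1})\in\cS_1$, the singletons and the edges each contribute at most $2N_K(v)$ to $\mu(v_i)$. By \eqref{mu}, $\pair f{v_i}\le8N_K(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
\emph{Type 2.} Let $x=\sum_{i\le m}\varepsilon_ix_i$, where $x_i\in c_{00}$ and the $\varepsilon_i$ are independent random signs. Kahane's inequality, with the hypercontractive constant, says that $\Ex p(x)^4\le9(\Ex p(x)^2)^2$ for every seminorm $p$ (see the proof of \cite[II, Theorem 1.e.13]{LT}). So for every event $\Omega$,
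\begin{equation}\label{kahane}
\Ex[1_\Omega\,p(x)^2]\le3\,\Prob(\Omega)^{1/2}\,\Ex p(x)^2.
\end{equation}
Put $v=\Ex\hat x=\sum\hat x_i$ and $U_c=\delta\,\Ex u_c(\hat x)$. Then $N_K(v)\le\sum\norm{x_i}^2$, and $v\le U_c$ on $\cE_c$. Choose a simple $f\in K$, depending on the signs, with $|x|_f^2\ge\frac12\norm x^2$. For $j\ge1$ let $F_j$ be the maximum of $2^j$ independent copies of $f$.

Fix $w$, $c$ and $s>0$, and consider the random sets
\[
D=\{\gamma\in\cE_c:f(w,\gamma)>s\},\qquad D_j=\{\gamma\in\cE_c:F_j(w,\gamma)>s\}.
\]
The set $D$ has at most one element. Let $\gamma_0$ maximize $\Prob(\gamma\in D)$, let $\pi$ be this maximum, and put $\rho=\Prob(D\ne\emptyset)-\pi$. By \eqref{dom} and \eqref{kahane},
\begin{equation}\label{level}
\Ex\sum_{\gamma\in D}\hat x(\gamma)\le3\sqrt\pi\,v(\gamma_0)+3\sqrt\rho\,U_c.
\end{equation}
Define an increasing set function $b$ by $b(\emptyset)=0$, $b(\{\gamma\})=v(\gamma)$, and $b=U_c$ on sets with at least two elements.

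If $\pi>0$, choose $j\ge1$ with $2\le2^j\pi\le4$. Then $\Prob(\gamma_0\in D_j)\ge1/3$, so the first term in \eqref{level} is at most $18\cdot2^{-j/2}\Ex b(D_j)$. If $\rho>0$, choose $j\ge1$ with $2\le2^j\rho\le4$. With probability at least $1-e^{-1}$, the first half of the copies contributes an edge to $D_j$. Whichever edge this is, each remaining copy contributes a different one with probability at least $\rho$. Hence $\Prob(\#D_j\ge2)\ge(1-e^{-1})^2>1/3$, and the second term is at most $18\cdot2^{-j/2}\Ex b(D_j)$ for this $j$. Therefore
\[
\Ex\sum_{\gamma\in D}\hat x(\gamma)\le36\sum_{j\ge1}2^{-j/2}\,\Ex b(D_j).
\]
We integrate in $s$, using
\[
\int_0^\infty b(D_j)\,ds\le\max_{\gamma\in\cE_c}F_j(w,\gamma)v(\gamma)+F_j^{(2)}(w,c)U_c.
\]
The singleton $\{c\}$ is treated in the same way, with $\rho=0$. Summing over $w$ and $c$ we obtain
\[
\tfrac12\Ex\norm x^2\le36\sum_{j\ge1}2^{-j/2}\,\Ex\Big[\pair{F_j}v+\sum_{w,c}\omega(w)F_j^{(2)}(w,c)U_c\Big].
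\]
For each value of $F_j$, Lemmas \ref{subst}(ii) and \ref{log} bound the bracket by
\[
(2+8j)\Big(\sum\norm{x_i}^2+14\delta\,\Ex\norm x^2\Big).
\]
Since $36\sum_j2^{-j/2}(2+8j)<2600$ and $2600\cdot14\delta<\frac14$, we conclude that $\Ex\norm x^2\le10400\sum\norm{x_i}^2$.

\emph{The weak Hilbert property.} A subspace of dimension at least $5n$ contains an $n$-dimensional subspace $F$ supported in $[m,\infty)$, where $m=4n$. It suffices to show that $F$ is $10$-Euclidean and $10$-complemented. Put $N=2^mm$, $E=[m,N)$ and $Q=[N,\infty)$. As $E$ is a union of $m$ intervals $[k,2k)$, it lies in $\cS_2$. Hence $\norm{Ez}_{\ell_2}\le2\norm z$ on $\X$.

Take a $\frac14$-net of at most $9^n\le N$ points in the unit sphere of $QF$. By Lemma \ref{restr} and density, each of its points $z$ has $|z|_{f_z}\ge\frac23$ for some $f_z\in K$ living in $Q$. Then $f=\bigvee f_z\in\cJ K$, and $|z|_f\ge\frac5{12}\norm z$ on $QF$. Let $g$ be the simple restriction of $f$ which keeps the singletons and, for each $(w,c)$, an edge of largest value. By \eqref{dom} and Lemma \ref{subst}(ii),
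\[
|z|_f^2\le|z|_g^2+\delta\sum_{w,c}\omega(w)f^{(2)}(w,c)u_c(\hat z)\le|z|_g^2+28\delta\norm z^2.
\]
So $\norm z\le3|z|_g$ on $QF$. The Hilbertian seminorm $p(z)=(\norm{Ez}_{\ell_2}^2+|z|_g^2)^{1/2}$ satisfies $p(z)\le\sqrt6\norm z$ on $\X$ and, by \eqref{l2}, $\norm z\le4p(z)$ on $F$. Thus $F$ is $10$-Euclidean, and the $p$-orthogonal projection onto $F$ has norm at most $10$.
\end{proof}

\part{The subspaces of $\X$}

This part consists of five sections. In the first two we find vectors on which the norms $\norm\cdot_{(n)}$ are controlled, and we study their behaviour on the branches. The third contains the main upper estimate. In the fourth we characterize the Hilbertian subspaces and prove that $\X$ is $\ell_2$-saturated. In the fifth we describe the operators and complete the proof of Theorem A.

\section{The norms $\norm\cdot_{(n)}$ on subspaces}\label{secav}

In this section we prove the following.

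\begin{proposition}\label{flat}
For every subspace $Y$ and every $n\ge1$ there is $y\in S_Y$ with $\norm y_{(n)}\le4$.
\end{proposition}

\begin{lemma}\label{aver}
Let $x_i$ be vectors of norm at most one, supported in successive finite intervals $E_i$. Put $p_i=\max E_i$ and $p_0=0$, and assume that $\min E_i\ge p_{i-1}^n$. If $(a_i)$ is an $(n+1,2^{-n-1})$-average for $(E_i)$, then $\norm{\sum\sqrt{a_i}x_i}_{(n)}^2\le5$.
\end{lemma}

\begin{proof}
Let $f\in\cJ^nK$ have components $f_\alpha\in K$. By Lemma \ref{env} it suffices to estimate $\sum a_i\pair f{\tilde x_i}$. Let $G$ be the set of $i$ such that some $\min f_\alpha$ lies in $(p_{i-1},p_i]$. By Lemma \ref{structure}(b), $\{p_i:i\in G\}\in\cS_n$. Since $\pair f{\tilde x_i}\le2^{n+1}$, the indices in $G$ contribute at most $1$.

For $i\notin G$ only the components with $\min f_\alpha\le p_{i-1}$ act on $\tilde x_i$, and there are at most $\min E_i$ of them. A maximum of that many members of $K$ which lives in $E_i$ belongs to $2K$. So Lemma \ref{env} gives $\pair f{\tilde x_i}\le4$.
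\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
Suppose not. The two norms are equivalent, so a small perturbation yields a normalized block sequence $(z_i)$ on whose span $\norm x_{(n)}^2\ge10\norm x^2$. Choose $c$ with $n_{c-1}>n$. We may assume that all $z_i$ are supported after $c$.

By Lemma \ref{aver}, suitable successive averages of a subsequence of $(z_i)$ have squared norms at most $\frac12$. Apply the lemma again to these averages, and so on, $2q_c$ times in all. We obtain a vector $x=\sum_{i\in F}b_iz_i$ with $\sum b_i^2=1$ and $\norm x^2\le\theta_c^2$, for which
\[
\{\min\supp z_i:i\in F\}\in\cS_{2q_c(n+1)}\subset\cS_{n_c}.
\]
Proposition \ref{blocks}(ii) gives $\norm x^2\ge\theta_c/9>\theta_c^2$, a contradiction.
\end{proof}

\section{Limits along the branches}

In this section we introduce our substitute for the $\ell_2$-vectors of \cite{AMM}. The letter $B$ always denotes a finite set of branches.

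\begin{definition}
A subspace $Y$ is \emph{large} if no $P_B$ is an isomorphism on a finite codimensional subspace of $Y$. An ultrafilter $\cU$ on $S_Y$ is \emph{regular} if it contains $S_{Y_0}$ for every finite codimensional $Y_0\subset Y$, and $\{y:\norm y_{(n)}\le4\}$ for every $n$. For such $\cU$ put
\[
\beta=\sup_B\lim_{y\to\cU}\norm{P_By}^2,\qquad H(t)=\lim_{y\to\cU}\sup_{\sigma\ni t}\norm{P_\sigma y}\quad(t\in\N).
\]
\end{definition}

A subspace which is not large is Hilbertian, and finite codimensional subspaces of large subspaces are large. Call a seminormalized basic sequence $(y_n)$ \emph{branch-null} if $P_\sigma y_n\to0$ for every $\sigma$. Such a sequence is weakly null, by reflexivity, so it spans a large subspace. By \eqref{dom} and \eqref{l2} the basis $(e_k)$ is branch-null. Hence $\X$ is large.

\begin{lemma}\label{ultra}
Every subspace $Y$ carries a regular ultrafilter. Let $A$ be an operator on $Y$ such that no pair $(A,P_B)$ is an isomorphism on a finite codimensional subspace. Then there is a regular ultrafilter with $\beta=0$ and $\lim_\cU\norm{Ay}=0$. In particular, a large subspace carries a regular ultrafilter with $\beta=0$.
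\end{lemma}

\begin{proof}
The first assertion follows from Proposition \ref{flat}. An operator which is not an isomorphism on any finite codimensional subspace has arbitrarily small norm on suitable subspaces \cite[I, Proposition 2.c.4]{LT}. Hence, by Proposition \ref{flat} again, the sets
\[
\{y\in S_{Y_0}:\norm y_{(n)}\le4,\ \norm{Ay}+\norm{P_By}\le1/n\}
\]
are non-empty. As $Y_0$, $B$ and $n$ vary they form a filter base.
\end{proof}

Let $t_1,\dots,t_N\ge N$ be incomparable nodes and let $t_r\in\sigma_r$. The maximum of $N$ chains taken from the $\sigma_r$, from $t_r$ onwards, is a simple member of $2K$. Therefore
\begin{equation}\label{anti}
\sum_{r\le N}\norm{P_{\sigma_r}x}^2\le2\norm x^2\quad\text{if $x$ vanishes on }[1,\max t_r].
\end{equation}
In particular each $P_B$ has norm at most $\sqrt2$ on some tail of $\X$, and $\beta\le2$.

\begin{lemma}\label{cover}
For every regular ultrafilter and every $\e>0$, the set $\{t:H(t)\ge\e\}$ is covered by a finite set $B(\e)$ of branches.
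\end{lemma}

\begin{proof}
An antichain of $2N$ nodes in this set contains $N$ nodes that are at least $N$, so $N\e^2\le2$ by \eqref{anti}. Take an antichain $t_1,\dots,t_k$ of greatest size. Every node of the set is comparable with some $t_r$, and those comparable with a given $t_r$ are linearly ordered. So $k$ branches suffice.
\end{proof}

\begin{lemma}\label{alt}
Let $A$ be an operator on a large subspace $Y$ and let $\e>0$. There is a large $Z\subset Y$ on which $A$ is an isomorphism or has norm at most $\e$.
\end{lemma}

\begin{proof}
Suppose first that $A$ satisfies the hypothesis of Lemma \ref{ultra}, and take the ultrafilter given there. The set $\mathcal B=\bigcup_kB(1/k)$ is countable. So there is a basic sequence $(y_n)$ in $S_Y$ such that $Ay_n\to0$, $P_\sigma y_n\to0$ for $\sigma\in\mathcal B$, and $\sup_{\sigma\ni t}\norm{P_\sigma y_n}\to H(t)$ for every $t$. A branch $\sigma\notin\mathcal B$ is not covered by any $B(1/k)$, so $\inf_{t\in\sigma}H(t)=0$. Thus $(y_n)$ is branch-null, and $A$ has norm at most $\e$ on the span of a subsequence.

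Otherwise some $(A,P_B)$ is an isomorphism on a finite codimensional $Y_0\subset Y$. The first case, applied to $P_B$ on $Y_0$, gives a large $Z\subset Y_0$ on which $P_B$ is so small that $A$ is an isomorphism.
\end{proof}

\section{Rapid sequences}

In this section we fix a regular ultrafilter $\cU$ on $S_Y$ and an integer $c\ge2$. We write $\theta=\theta_c$ and $q=q_c$, so that $\theta=2^{-q}\le2^{-8}$.

\begin{definition}
Let $y_i\in S_Y$ and let $c\le p_0<p_1<\cdots$ be integers. For $i\ge1$ put
\[
r_i=p_{i-1}^{n_c},\quad\e_i=\theta2^{-i}/r_i,\quad B_i=B(\e_i),\quad E_i=(r_i,p_i],\quad x_i=E_iy_i.
\]
The sequence is \emph{$c$-rapid} if for every $i$:
\begin{enumerate}[label=(R\arabic*)]
\item $y_i$ vanishes on $[1,r_i]$, $\norm{y_i-x_i}<\e_i$, and $\norm{x_i}_{(n_c+n_{r_i})}\le5$;
\item $\norm{P_{B_i}x_i}^2<\beta+\theta^2$;
\item $\norm{P_\sigma x_i}<H(t)+\e_i$ whenever $t\in\sigma$ and $t\le p_{i-1}$.
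\end{enumerate}
\end{definition}

Such sequences are chosen by induction. Given $p_{i-1}$, we may take any $y_i$ in a suitable member of $\cU$, and then any sufficiently large $p_i$. In particular $y_i$ may be required to lie in a finite codimensional subspace depending on the earlier choices. Note that $\sum\e_i\le\theta$.

\begin{proposition}\label{basic}
Let $(y_i)$ be $c$-rapid, let $(a_i)$ be an $(n_c,\theta^2)$-average for $(E_i)$, and put $x=\sum\sqrt{a_i}x_i$. Then
\begin{enumerate}[label=(\roman*)]
\item $\norm x_{(n_{c-1})}^2\le10^3(\theta+\beta)$;
\item $\sum_{\gamma\in s}\hat x(\gamma)\le10^3(\theta^2+\beta)$ for every chain $s$ whose edges begin after $c$.
\end{enumerate}
\end{proposition}

Let $v_i$ be the restriction of $\hat x_i$ to those $\gamma$ with $\min\gamma\in E_i$ which are not edges of a branch in $B_i$. Put $v=\sum a_iv_i$. We divide the proof into three lemmas.

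\begin{lemma}\label{error}
On $\{\min\gamma>c\}$ we have $\hat x\le2v+2\rho$, where $\rho\ge0$ and $\mu(\rho)\le\beta+3\theta^2$.
\end{lemma}

\begin{proof}
On singletons $\hat x=v$. Let $\gamma\in\cE_d$ with $d>c$, and put $z=\sum_{r_i\ge d}\sqrt{a_i}x_i$. By \eqref{dom}, (R1) and Proposition \ref{blocks}(i),
\[
\hat z(\gamma)\le\delta\theta_d\norm z_{(n_d)}^2\le50\delta\theta_d\le\theta_d.
\]
Among the remaining $x_i$, the functional $\phi_\gamma$ can act only on the one with $d\in E_i$. Let $v_i'$ be the restriction of $\hat x_i$ to the edges of the branches in $B_i$. Then we may take $\rho=\sum a_iv_i'+\sum_{d>c}\theta_d1_{\cE_d}$. The bound follows from (R2) and $\sum_{d>c}\theta_d\le2\theta^2$.
\end{proof}

The next lemma is our version of the Amemiya--Ito lemma. We write $v_i(s)=\sum_{\gamma\in s}v_i(\gamma)$.

\begin{lemma}\label{ai}
For every chain $s$ and every $l\ge1$, at most two indices $i\ge l$ satisfy $v_i(s)>4\e_l^2$.
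\end{lemma}

\begin{proof}
Suppose that $i<j<k$ are three such indices, and let $\sigma$ be a branch through $s$. As $v_j(s)>0$, there is $t\in\sigma\cap E_j$. By (R3), $2\e_l<\norm{P_\sigma x_k}<H(t)+\e_k$. Hence $H(t)>\e_l\ge\e_i$, and $t$ lies on a branch $\tau\in B_i$. Every edge of $\sigma$ beginning in $E_i$ ends at or before $t$, so it is an edge of $\tau$. Thus $v_i(s)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{rec}
If $n+q<n_c$, then $N_n(v)\le\frac12N_{n+n_{c-1}}(v)+77\theta$.
\end{lemma}

\begin{proof}
Let $f\in\cJ^nK$. By Lemma \ref{structure}(e) and (R1),
\[
\sum_{d<c}\pair{f^d}v\le\tfrac12N_{n+n_{c-1}}(v),\qquad
\sum_{c\le d\le r_i}\pair{f^d}{v_i}\le25\sum_{d\ge c}\theta_d\le50\theta.
\]
Write $f\le g\vee\theta h$ as in Lemma \ref{structure}(f). By (R1), both $\pair g{v_i}$ and $\pair h{v_i}$ are at most $25$. Let $g^{[i]}$ be the restriction of $g$ to the empty word and the words whose first letter exceeds $r_i$. Then
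\[
\pair fv\le\tfrac12N_{n+n_{c-1}}(v)+75\theta+\sum_ia_i\pair{g^{[i]}}{v_i}.
\]
We show that the last sum is at most $2\theta$.

Let $g_\alpha\in\cG\cup\bigcup K_d$ be the non-zero components of $g$, and let $l(\alpha)$ be the least $l\ge1$ with $\min g_\alpha\le p_{l-1}$. Call $i$ \emph{exceptional} if for some $\alpha$ one of the following holds:
\begin{itemize}
\item $\min g_\alpha\in(p_{i-1},p_i]$;
\item $g_\alpha$ is a chain, $i\ge l(\alpha)$ and $\pair{g_\alpha}{v_i}>4\e_{l(\alpha)}^2$.
\end{itemize}
By Lemma \ref{ai}, each $\alpha$ produces at most three exceptional indices, and they all satisfy $p_i\ge\min g_\alpha$. By Lemma \ref{structure}(b), the set of these $p_i$ is a union of three members of $\cS_{n+q}\subset\cS_{n_c-1}$. So the exceptional indices contribute at most $75\theta^2\le\theta$.

Let $i$ be non-exceptional. Only components with $\min g_\alpha\le p_{i-1}$ can act on $v_i$. If such a component is a singleton, it does not act. If it belongs to $K_d$, then $d<\min g_\alpha\le r_i$, so it does not contribute to $g^{[i]}$. There remain the chains with $l(\alpha)\le i$. At most $p_{l-1}^{n+q}\le r_l$ of them have $l(\alpha)=l$. Hence $\pair{g^{[i]}}{v_i}\le\sum_l4r_l\e_l^2\le\theta$.
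\end{proof}

\begin{proof}[Proof of Proposition \ref{basic}]
We have $(q+1)n_{c-1}+q<n_c$. Apply Lemma \ref{rec} with $n=n_{c-1},2n_{c-1},\dots,qn_{c-1}$. Since $N_{n_c}(v)\le25$, we get
\[
N_{n_{c-1}}(v)\le154\theta+25\cdot2^{-q}\le180\theta.
\]
Lemma \ref{restr} with $E=(c,\infty)$, Lemma \ref{error} and \eqref{mu} now give
\[
\norm x_{(n_{c-1})}^2\le4N_{n_{c-1}}(v)+8\mu(\rho)\le10^3(\theta+\beta).
\]
For (ii), note that every $a_i\le\theta^2$. Lemma \ref{ai} with $l=1$ gives $v(s)\le50\theta^2+4\e_1^2\le51\theta^2$. Since $\rho(s)\le\mu(\rho)$, Lemma \ref{error} completes the proof.
\end{proof}

\section{Hilbertian subspaces of $\X$}

In this section we identify the Hilbertian subspaces and show that they occur everywhere.

\begin{theorem}\label{hilb}
A subspace of $\X$ is non-Hilbertian if and only if it is large. In particular $\X$ is not Hilbertian.
\end{theorem}

\begin{proof}
It remains to exclude a large Hilbertian subspace $Y$. Take a regular ultrafilter on $S_Y$ with $\beta=0$. For each $c$ choose a $c$-rapid sequence which is orthogonal for a fixed equivalent inner product on $Y$. For the averages of Proposition \ref{basic}, the norms $\norm{\sum\sqrt{a_i}y_i}$ are then bounded below independently of $c$. They are also at most $32\sqrt{\theta_c}+\theta_c$, a contradiction.
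\end{proof}

\begin{theorem}\label{sat}
There is a constant $C$ such that every subspace of $\X$ contains a sequence $C$-equivalent to the unit vector basis of $\ell_2$.
\end{theorem}

For large subspaces the proof uses the following vectors.

\begin{definition}
Let $c\ge2$. A vector $y$ is \emph{$c$-exact} if it vanishes on $[1,c]$, $\norm y\le130$, and for every branch $\tau$ not containing $c$,
\[
\norm{P_\tau y}\le130\sqrt{\theta_d},\quad\text{where }d=\max\big(\tau\cap[1,c)\big).
\]
\end{definition}

If $y_j$ is $c_j$-exact, $c_j\to\infty$ and $\tau$ contains only finitely many $c_j$, then $P_\tau y_j\to0$.

\begin{lemma}\label{exact}
Let $Y$ be large and let $R:Y\to\X$ be an operator with $\norm{Rz}\ge\norm z$ on $Y$. For all $m\ge c\ge2$ there are a $c$-exact $y\in Y$ and a simple $f\in K_c$ with $\min f>m$ and $|Ry|_f\ge1$.
\end{lemma}

\begin{proof}
Put $\theta=\theta_c$ and take a regular ultrafilter with $\beta=0$. Choose a $c$-rapid sequence with $p_0=m$ such that in addition $Ry_i$ vanishes on $[1,r_i]$ and $\norm{Ry_i-E_iRy_i}<\e_i$. With $(a_i)$ and $x$ as in Proposition \ref{basic}, put
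\[
y=4\theta^{-1/2}\sum\sqrt{a_i}y_i,\qquad x'=4\theta^{-1/2}x.
\]
Then $\norm{y-x'}\le4\sqrt\theta$ and $\norm{x'}_{(n_{c-1})}\le128$. Proposition \ref{blocks}(ii), applied to the vectors $\sqrt{a_i}E_iRy_i$, gives $f$ with
\[
|Ry|_f\ge\tfrac43(1-\theta)-4\sqrt\theta\ge1.
\]
Let $\tau$ and $d$ be as in the definition. The edges of $\tau$ beginning before $d$ do not act on $x'$. The edge beginning at $d$ contributes at most $128^2\delta\theta_d$ to $\norm{P_\tau x'}^2$, by \eqref{dom}. The later edges contribute at most $16\cdot10^3\theta$, by Proposition \ref{basic}(ii). Since $\theta\le\theta_d/16$, the vector $y$ is $c$-exact.
\end{proof}

\begin{proposition}\label{tree}
There is a constant $C$ such that every non-Hilbertian subspace $Y$ contains a seminormalized basic sequence $(y_n)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every branch $\sigma$, the sequence $(y_n)_{n\in\sigma}$ is $C$-equivalent to the unit vector basis of $\ell_2$.
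\item For every infinite antichain $M$, the span of $(y_n)_{n\in M}$ is not Hilbertian.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose successive edges $\gamma_n=[c_n,t_n]$ and $c_n$-exact vectors $y_n\in Y$. Let $c_1=2$. If $n$ is an immediate successor of $k$, let $c_n>t_{n-1}$ be an immediate successor of $t_k$. Lemma \ref{exact} with $R=I$ gives $y_n$ and a simple $f\in K_{c_n}$ with $\norm{A_fy_n}\ge1$. So infinitely many $\gamma\in\cE_{c_n}$ satisfy $\phi_\gamma(y_n)\ge\sqrt\delta/2$. Take one of them as $\gamma_n$, so long that the restriction $x_n$ of $y_n$ to $(c_n,t_n)$ satisfies $\norm{y_n-x_n}<\delta2^{-n}$.

The sequence $(y_n)$ is then $2$-equivalent to the block sequence $(x_n)$. For a branch $\sigma$, the edges $\gamma_n$, $n\in\sigma$, lie on one branch. This gives a lower $\ell_2$-estimate for $(x_n)_{n\in\sigma}$, and Proposition \ref{blocks}(i) gives an upper one. For an antichain $M$ the nodes $c_n$, $n\in M$, are incomparable. So $(y_n)_{n\in M}$ is branch-null, and Theorem \ref{hilb} applies.
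\end{proof}

\begin{proof}[Proof of Theorem \ref{sat}]
By Proposition \ref{tree} we may assume that the subspace $Y$ is not large. Then a regular ultrafilter on $S_Y$ has $\beta>0$. Fix $B$ with $\lim_\cU\norm{P_By}^2>\beta/2$, and $c\ge2$ with $\theta_c\le\beta$. In any finite codimensional subspace of $Y$ there is a $c$-rapid sequence such that the $P_By_i$ are orthogonal and $\norm{P_By_i}^2>\beta/2$. By Proposition \ref{basic}, the vector $y=\sum\sqrt{a_i}y_i$ satisfies
\[
\norm y\le46\sqrt\beta\le66\norm{P_By}.
\]
We can therefore choose $z_j\in S_Y$, as close as we wish to a block sequence, such that the $P_Bz_j$ are orthogonal and have norm at least $1/66$. We take them in a tail on which $\norm{P_B}\le\sqrt2$. The operator $P_B$ and Proposition \ref{blocks}(i) give lower and upper $\ell_2$-estimates with absolute constants.
\end{proof}

\section{Operators on non-Hilbertian subspaces}

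In this final section we prove the following theorem and deduce that $\X$ is $d_2$-HI.

\begin{theorem}\label{oper}
Let $Y$ be a non-Hilbertian subspace of $\X$ and $T:Y\to\X$ an operator. There is a unique $\lambda\in\R$ such that $T-\lambda I$ is $d_2$-strictly singular. Moreover, for every $\e>0$, every non-Hilbertian subspace of $Y$ has a non-Hilbertian subspace on which $T-\lambda I$ has norm at most $\e$.
\end{theorem}

\begin{lemma}\label{sep}
Suppose that no $T-\lambda I$ is $d_2$-strictly singular. Then there are $k\in\N$ and $\kappa>0$ with the following property. For all $c\ge2$ and $\e>0$ there is a sum $y\in Y$ of $k$ $c$-exact vectors such that $Ty$ vanishes on $[1,c]$ and infinitely many $\gamma\in\cE_c$ satisfy
\[
|\phi_\gamma(y)|<\e,\qquad\phi_\gamma(Ty)>\kappa.
\]
\end{lemma}

\begin{proof}
For $\xi=(a,b)$ on the unit circle put $T_\xi=aI+bT$. Each $T_\xi$ is an isomorphism on some large subspace. By compactness there are points $\xi_l$, numbers $M_l>0$ and large subspaces $Y_l\subset Y$, $l\le k$, such that $M_l\norm{T_{\xi_l}z}\ge\norm z$ on $Y_l$, and every $\xi$ satisfies
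\begin{equation}\label{near}
M_l\norm{T_\xi-T_{\xi_l}}\le1/520\quad\text{for some }l.
\end{equation}
Put $M=\max M_l$.

Fix $c$. We apply Lemma \ref{exact} successively, in finite codimensional subspaces of $Y_1,\dots,Y_k$ and with sufficiently large $m$. This gives $c$-exact vectors $y_l\in Y_l$ and simple forms $f_l\in K_c$, living in finite intervals $k<D_1<\dots<D_k$, such that:
\begin{itemize}
\item $M_l|T_{\xi_l}y_l|_{f_l}\ge1$;
\item $y_l$ and $Ty_l$ vanish on $[1,c]$ and on $D_1,\dots,D_{l-1}$;
\item for $z=y_1+\dots+y_{l-1}$, both $D_lz$ and $D_lTz$ have norm at most $1/(8M)$.
\end{itemize}
Let $y=\sum y_l$. For $\xi$ and $l$ as in \eqref{near},
\[
|T_\xi y|_{f_l}\ge\frac1{M_l}-\frac{130}{520M_l}-\frac2{8M}\ge\frac1{2M}.
\]
The form $f=\frac12\bigvee f_l$ is simple and belongs to $K_c$, by Lemma \ref{structure}(e). It satisfies $|T_\xi y|_f\ge1/(3M)$ for all $\xi$. Hence $\dist(A_fTy,\R A_fy)\ge1/(3M)$. So some unit vector orthogonal to $A_fy$ has inner product at least $1/(3M)$ with $A_fTy$. A close rational approximation of it in the unit ball, paired with $f$, is assigned to infinitely many $\gamma\in\cE_c$. Thus $\kappa=\sqrt\delta/(4M)$ works.
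\end{proof}

\begin{proof}[Proof of Theorem \ref{oper}]
Suppose that no $\lambda$ exists, and take $k,\kappa$ from Lemma \ref{sep}. Let $\eta=\kappa/(10+10\norm T)$. Starting from $c_1=2$, choose sums $y_j\in Y$ of $k$ $c_j$-exact vectors and edges $\gamma_j=[c_j,c_{j+1}]$ with
\[
|\phi_{\gamma_j}(y_j)|<2^{-j},\qquad\phi_{\gamma_j}(Ty_j)>\kappa.
\]
We take $c_{j+1}$ so large that $y_j$ and $Ty_j$ are within $\eta2^{-j}$ of their restrictions to $(c_j,c_{j+1})$. Let $\sigma$ be the branch containing all $c_j$.

We have $\kappa/\norm T\le\norm{y_j}\le130k$. So $(y_j)$ is equivalent to a seminormalized block sequence and has an upper $\ell_2$-estimate. It also has a lower one, since
\[
\Big\|P_\sigma T\sum b_jy_j\Big\|\ge(\kappa-\eta)\Big(\sum b_j^2\Big)^{1/2}.
\]
Thus its span is Hilbertian. On the other hand, $\norm{P_\sigma y_j}\le(1+\eta)2^{-j}$. Every other branch $\tau$ contains only finitely many $c_j$, so $P_\tau y_j\to0$ by exactness. Hence $(y_j)$ is branch-null and its span is large. This contradicts Theorem \ref{hilb}.

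The last assertion follows from Lemma \ref{alt} and Theorem \ref{hilb}. It shows that for $\lambda'\ne\lambda$ the operator $T-\lambda'I$ is an isomorphism on a non-Hilbertian subspace, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem A]
Items (1), (2) and (5) are contained in Theorems \ref{local}, \ref{hilb}, \ref{sat} and \ref{oper}. By Maurey's theorem \cite{M}, an operator from a subspace of a type 2 space into a Hilbert space extends to the whole space, and its norm increases by a factor depending only on the type 2 constant. Extending an isomorphism $Y\to\ell_2$ gives (3).

Finally, suppose that $Y,Z$ are non-Hilbertian and $\dist(S_Y,S_Z)>0$. Let $T$ be the projection of $Y\oplus Z$ onto $Y$. Every $T-\lambda I$ is an isomorphism on $Y$ or on $Z$, contrary to (5). This proves (4).
\end{proof}

\begin{corollary}\label{last}
Let $Y$ be a subspace of $\X$.
\begin{enumerate}[label=(\roman*)]
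\item If $Y$ has an unconditional finite dimensional decomposition, then $Y$ is Hilbertian. In particular, every seminormalized unconditional basic sequence in $\X$ is equivalent to the unit vector basis of $\ell_2$.
\item $Y$ is isomorphic to $Y\oplus\ell_2$. In every decomposition of $Y$ into two infinite dimensional subspaces, one summand is isomorphic to $\ell_2$ and the other to $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Otherwise no tail of the decomposition is Hilbertian. We can then block it so that the $n$-th block has distance at least $n$ from Euclidean space. The odd and the even blocks span two non-Hilbertian subspaces in direct sum, contrary to Theorem A(4). The second statement follows from the parallelogram law.

(ii) By Theorem A(2) and (3), every subspace $Z$ contains a complemented copy of $\ell_2$, so $Z\simeq Z\oplus\ell_2$. If $Y=Z\oplus Z'$, then by Theorem A(4) one summand, say $Z'$, is Hilbertian. Hence $Y\simeq Z\oplus\ell_2\simeq Z$.
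\end{proof}

\end{document}
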